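\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\op}[1]{\prescript{o\!}{}{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\reals}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of the conjugate formula for\\ integral functionals of regular processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pennanen and Perkki\"o on conjugates and subdifferentials of convex integral functionals of regular processes, under its original hypotheses. The proof applies one elementary interchange rule twice. It needs neither Bismut's representation of regular processes, nor the duality theory of integral functionals on continuous functions or on Suslin spaces, nor the calculus of projections of normal integrands.
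\end{abstract}

\section{Introduction}

The subject of this note is the convex functional
\[
F_h(v)=E\int_{[0,T]}h_t(v_t)\,d\mu_t+\delta_{\R^1(D)}(v)
\]
on the space $\R^1$ of regular processes. The random measure $\mu$ and the convex normal integrand $h$ are optional, and the last term confines $v$ to $D=\cl\dom h$. Pennanen and Perkki\"o \cite[Theorem~9]{pp18} proved that, if $h$ is ``regular'', the conjugate of $F_h$ on the space $\M^\infty$ of optional measures of essentially bounded variation is
\[
G_h(\theta)=E\left[\int h^*(d\theta^a/d\mu)\,d\mu+\int(h^*)^\infty(d\theta^s/d|\theta^s|)\,d|\theta^s|\right].
\]
They also showed that $F_h$ is the conjugate of $G_h$, and they described its subdifferential pointwise. Regularity means that $h^*$ is the optional projection of $\tilde h^*$ for a possibly nonadapted integrand $\tilde h$ whose domain carries enough continuous paths.

The proof in \cite{pp18} rests on four bodies of work: the conjugate formula on continuous functions \cite{roc71,per18}; normal integrands on Suslin spaces \cite{val75}, together with further measurability results; the theorems of \cite{kp17} on projections of epigraphs and recession functions and on Jensen's inequality; and Bismut's description of $\R^1$ and its Banach dual \cite{bis78}. We keep the plan of \cite{pp18}, which is to pass through $\tilde h$, but use none of these four. Instead, we prove three identities directly:
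\[
F_{\tilde h}^*=G_{\tilde h},\qquad G_{\tilde h}=G_h\ \text{ on }\M^\infty,\qquad G_h^*=F_h,
\]
where $F_{\tilde h}$ acts on nonadapted continuous processes. The first and third are instances of one interchange rule, whose proof takes a few lines. The second is monotone convergence. Jensen's inequality and the lower semicontinuity of $F_h$, which are separate steps in \cite{pp18}, follow from the three identities. Apart from finite-dimensional convex analysis, we cite only the classical selection theorems and textbook facts on optional processes. These are stated where they are needed.

Several of the ideas have earlier sources. Interchanging supremum and integral over a set stable under continuous partitions of unity is due to Bouchitt\'e and Valadier \cite[Theorem~1]{bv88}, and testing an interchange on finite maxima is Giner's criterion \cite[Theorem~4.2]{gin09}; see also \cite{cdt21}. Our rule is a variant of theirs, with a proof that compares only two functions at a time. The closest stochastic result is that of Perkki\"o and Trevi\~no-Aguilar \cite{pt18}, who treat c\`adl\`ag processes under pathwise hypotheses on $h$ itself. They apply \cite{bv88} scenariowise and combine it with an interchange rule on the Skorokhod space and with Jensen's inequality from \cite{kp17}. We work on $\Omega\times[0,T]$ in one step. The identity $G_h^*=F_h$ is a stochastic version of \cite[Lemma~3]{per18}, and the localization in the proof of $G_{\tilde h}=G_h$ is a device also used in \cite{kp17}.

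\section{Integral functionals and duality}\label{sec:if}

This section fixes the notation from convex analysis and proves the interchange rule. For a set $K\subseteq\reals^d$, the function $\delta_K$ equals $0$ on $K$ and $+\infty$ elsewhere, and $\sigma_K(x)=\sup_{v\in K}v\cdot x$. Let $g$ be a closed proper convex function on $\reals^d$ with conjugate $g^*(x)=\sup_v\{v\cdot x-g(v)\}$. Then $g^{**}=g$, and Fenchel's inequality $g(v)+g^*(x)\ge v\cdot x$ is an equality exactly when $x\in\partial g(v)$. For $\bar x\in\dom g^*$, the recession function of $g^*$ satisfies
\begin{equation}\label{eq:rec}
\frac{g^*(\bar x+nx)-g^*(\bar x)}{n}\nearrow(g^*)^\infty(x)=\sigma_{\cl\dom g}(x)\qquad(n\to\infty);
\end{equation}
see \cite[Theorems~8.5 and 13.3]{roc70}. Also,
\begin{equation}\label{eq:dense}
g^*(x)=\sup_{v\in Q}\{v\cdot x-g(v)\}\quad\text{for every dense subset $Q$ of $\cl\dom g$}.
\end{equation}
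Indeed, the supremum defining $g^*$ may be restricted to the relative interior of $\dom g$, on which $g$ is continuous \cite[Corollary~12.2.2 and Theorem~10.1]{roc70}. This set is open relative to $\cl\dom g$, so $Q$ meets it in a dense subset.

Let $(\Xi,\A,m)$ be a measure space. A function $g$ on $\reals^d\times\Xi$ is a \emph{convex normal integrand} if its epigraph is a measurable, closed convex-valued mapping of $\xi$. We write $g(u)$ for $\xi\mapsto g(u(\xi),\xi)$. For proper $g$ we use the following facts from \cite[Chapter~14]{rw98}, none of which requires $\A$ to be complete. The function $g$ is jointly measurable. The functions $g^*$, $\delta_{\cl\dom g}$ and $\sigma_{\cl\dom g}$ are convex normal integrands. The point of $\cl\dom g$ nearest to a measurable function is measurable. Finally, there are measurable functions $u^1,u^2,\dots$ whose values at each $\xi$ form a dense subset of $\dom g(\cdot,\xi)$; they come from a Castaing representation of the epigraph.

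An integral is $+\infty$ unless the positive part of the integrand is integrable. We call a set $\Phi$ of measurable functions $\Xi\to[0,1]$ \emph{rich} if
\[
\sup_{\phi\in\Phi}\int\phi f\,dm=\int f^+dm\qquad\forall f\in L^1(m).
\]

\begin{theorem}[Interchange rule]\label{thm:icr}
Let $g$ be a proper convex normal integrand and let $x:\Xi\to\reals^d$ be measurable. Let $\U$ be a set of measurable functions $u:\Xi\to\reals^d$ for which $f_u:=u\cdot x-g(u)$ is integrable. Assume that
\begin{enumerate}
\item[(a)] there is a rich set $\Phi$ such that $\phi u'+(1-\phi)u\in\U$ for all $u,u'\in\U$ and $\phi\in\Phi$;
\item[(b)] $\U$ contains a sequence $(u^n)$ whose values at almost every $\xi$ form a dense subset of $\cl\dom g(\cdot,\xi)$.
\end{enumerate}
Then
\[
\sup_{u\in\U}\int f_u\,dm=\int g^*(x)\,dm.
\]
\end{theorem}

\begin{proof}
Let $s$ be the left side. Since $f_u\le g^*(x)$, it suffices to prove $\int g^*(x)\,dm\le s$ when $s$ is finite. For $u,u'\in\U$ and $\phi\in\Phi$, (a) and the convexity of $g$ give $\int f_u\,dm+\int\phi(f_{u'}-f_u)\,dm\le s$. Taking the supremum over $\phi$,
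\[
\int(f_{u'}-f_u)^+dm\le s-\int f_u\,dm.
\]
Since $\max_{n\le N}f_{u^n}\le f_u+\sum_{n\le N}(f_{u^n}-f_u)^+$, it follows that
\[
\int\max_{n\le N}f_{u^n}\,dm\le\int f_u\,dm+N\Big(s-\int f_u\,dm\Big)\qquad\forall u\in\U.
\]
Along a maximizing sequence of $u$'s, the right side tends to $s$, so the left side is at most $s$. By (b) and \eqref{eq:dense}, $\max_{n\le N}f_{u^n}\nearrow g^*(x)$ almost everywhere as $N\to\infty$. Monotone convergence completes the proof.
\end{proof}

\section{Integral functionals of continuous processes}\label{sec:cont}

This section proves the first identity. No filtration is involved yet. Let $(\Omega,\F,P)$ be a complete probability space. Processes are $\F\otimes\B([0,T])$-measurable, and they take finite values unless they arise from an integrand or from a projection. The abbreviation a.s.e.\ means ``outside an evanescent set''. When countably many statements hold a.s.\ or a.s.e., we discard a $P$-null set so that they hold everywhere.

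Let $C$ be the space of continuous functions $[0,T]\to\reals^d$ with the supremum norm, and let $L^1(C)$ consist of the continuous processes $y$ with $E\|y\|<\infty$. A \emph{random measure} is a kernel from $\Omega$ to the finite measures on $[0,T]$. The $\reals^d$-valued ones with essentially bounded total variation form the space $L^\infty(M)$. We write $\langle v,\theta\rangle=E\int v\,d\theta$. For a nonnegative random measure $\nu$, let $P\otimes\nu$ be the measure $A\mapsto E\int\one_A\,d\nu$. If a process has a $P\otimes\nu$-integrable lower bound, its iterated integral equals its integral with respect to $P\otimes\nu$, and integration is additive on such processes.

Fix a nonnegative random measure $\mu$. Given a proper convex normal integrand $h$ on $\reals^d\times\Omega\times[0,T]$, put $D=\cl\dom h$ and
\[
I_h(v)=\int h(v)\,d\mu,\qquad
J_{h^*}(\theta)=\int h^*\Big(\frac{d\theta^a}{d\mu}\Big)d\mu+\int(h^*)^\infty\Big(\frac{d\theta^s}{d|\theta^s|}\Big)d|\theta^s|,
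\]
where $\theta=\theta^a+\theta^s$ is the Lebesgue decomposition with respect to $\mu$. Define
\[
F_h(v)=\begin{cases}EI_h(v)&\text{if $v\in D$ a.s.e.,}\\+\infty&\text{otherwise,}\end{cases}
\qquad G_h(\theta)=EJ_{h^*}(\theta).
\]

The two parts of $\theta$ can be handled together. Put $\nu=\mu+|\theta^s|$. By the Radon--Nikodym theorem for kernels, there are a measurable set $S\subseteq\Omega\times[0,T]$ and a process $x$ such that
\begin{equation}\label{eq:rep}
\mu=\one_{S^c}\,\nu,\qquad|\theta^s|=\one_S\,\nu,\qquad\theta=x\,\nu.
\end{equation}
Here $S$ is the zero set of $d\mu/d(\mu+|\theta|)$. Let $h^\theta$ equal $h$ off $S$ and $\delta_D$ on $S$. Then $\cl\dom h^\theta=D$ and, by \eqref{eq:rec},
\begin{equation}\label{eq:one}
J_{h^*}(\theta)=\int(h^\theta)^*(x)\,d\nu,\qquad I_h(v)=\int h^\theta(v)\,d\nu\quad\text{if $v\in D$}.
\end{equation}

A set-valued mapping $K$ from $[0,T]$ to $\reals^d$ is \emph{inner semicontinuous} (isc) if $\{t\mid K_t\cap O\ne\emptyset\}$ is open for every open $O$. We denote the set of its continuous selections by $C(K)$.

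\begin{definition}\label{def:adm}
A convex normal integrand $\tilde h$, with $\tilde D=\cl\dom\tilde h$, is \emph{admissible} if
\begin{enumerate}
\item[(i)] almost surely, $t\mapsto\tilde D_t$ is isc and $\dom I_{\tilde h}\cap C(\tilde D)$ is dense in $C(\tilde D)$;
\item[(ii)] there are processes $\bar v\in L^1(C)$, $\bar x$ and $\alpha$, with $\int|\bar x|\,d\mu\in L^\infty$ and $\int|\alpha|\,d\mu\in L^1$, such that a.s.e.
\[
\tilde h(v)\ge v\cdot\bar x-\alpha,\qquad\tilde h^*(x)\ge\bar v\cdot x-\alpha\qquad\forall v,x\in\reals^d.
\]
\end{enumerate}
\end{definition}

The bounds in (ii) make $\tilde h$ proper, and they say that $\tilde h^*(\bar x)\le\alpha$ and $\tilde h(\bar v)\le\alpha$. In particular, $\bar v\in\tilde D$ and $F_{\tilde h}(\bar v)<\infty$.

We need two classical selection theorems.
\begin{itemize}
\item \emph{Continuous selections} (\cite{mic56}, \cite[Theorem~5.58]{rw98}). If $K$ is isc with nonempty closed convex values, then $\{y_t\mid y\in C(K)\}$ is dense in $K_t$ for every $t$.
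\item \emph{Measurable selections} (\cite[Theorems~III.22 and III.23]{cv77}). If $X$ is a Polish space and $\Gamma\in\F\otimes\B(X)$, then the projection of $\Gamma$ on $\Omega$ belongs to $\F$. If all sections $\Gamma(\omega)$ are nonempty, there are measurable $y^n:\Omega\to X$ whose values at each $\omega$ form a dense subset of $\Gamma(\omega)$.
\end{itemize}

\begin{lemma}\label{lem:seq}
If $\tilde h$ is admissible, there is a countable family in $L^1(C)\cap\dom F_{\tilde h}$ whose values form a dense subset of $\tilde D$ a.s.e.
\end{lemma}

\begin{proof}
On $\Omega\times C$, define
\[
r(\omega,y)=\sup_t\,\operatorname{dist}(y_t,\tilde D_t(\omega)),\qquad
q(\omega,y)=\int\tilde h_t(y_t,\omega)^+\,d\mu_t(\omega).
\]
The function $r$, which also appears in \cite[Lemma~5]{pp18}, is finite because $\bar v\in\tilde D$. It is $1$-Lipschitz in $y$, and it is measurable in $\omega$ by the projection theorem. Hence it is jointly measurable. So is $q$, being the integral of a measurable function of $(\omega,y,t)$ against a kernel. Thus $\Gamma=\{r=0,\ q<\infty\}$ is measurable. Its sections are the sets $\dom I_{\tilde h}\cap C(\tilde D)$, which contain $\bar v(\omega)$.

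Choose measurable selections $y^n$ that are dense in each $\Gamma(\omega)$. By (i), they are dense in $C(\tilde D(\omega))$. By the continuous selection theorem, the points $y^n_t(\omega)$ are then dense in $\tilde D_t(\omega)$ for every $t$. Let $y^{n,j}$ equal $y^n$ on the event $\{\|y^n\|+q(\cdot,y^n)\le j\}$ and $\bar v$ off it. Then $y^{n,j}\in L^1(C)\cap\dom F_{\tilde h}$, and $y^{n,j}(\omega)=y^n(\omega)$ for all large $j$.
\end{proof}

\begin{theorem}\label{thm:cont}
If $\tilde h$ is admissible, then
\[
G_{\tilde h}(\theta)=\sup_{y\in L^1(C)}\{\langle y,\theta\rangle-F_{\tilde h}(y)\}\qquad\forall\theta\in L^\infty(M).
\]
\end{theorem}

\begin{proof}
With $\nu$ and $x$ from \eqref{eq:rep}, we apply Theorem~\ref{thm:icr} to $m=P\otimes\nu$, $g=\tilde h^\theta$ and $\U=L^1(C)\cap\dom F_{\tilde h}$. For $y\in\U$, the lower bound $\tilde h(y)\ge y\cdot\bar x-\alpha$ shows that $\tilde h(y)$ is $P\otimes\mu$-integrable. By \eqref{eq:one}, $f_y$ is therefore $m$-integrable with integral $\langle y,\theta\rangle-F_{\tilde h}(y)$. Since $g^*(x)\ge f_{\bar v}$, \eqref{eq:one} also gives $\int g^*(x)\,dm=G_{\tilde h}(\theta)$. Condition (b) is Lemma~\ref{lem:seq}.

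For (a), let $\Phi$ be the set of continuous processes with values in $[0,1]$. If $y,y'\in\U$ and $\phi\in\Phi$, then $z=\phi y'+(1-\phi)y$ belongs to $L^1(C)$, lies in $\tilde D$, and satisfies $\tilde h(z)\le\tilde h(y)^++\tilde h(y')^+$. So $z\in\U$. To see that $\Phi$ is rich, let $f\in L^1(m)$. The measure $|f|m$ is finite, so by the monotone class theorem the processes $\one_B(\omega)\psi(t)$, with $B\in\F$ and $\psi$ continuous, span a dense subspace of $L^1(|f|m)$. Approximate $\one_{\{f>0\}}$ from this subspace and truncate the approximants to $[0,1]$. This gives $\phi^n\in\Phi$ with $\int\phi^nf\,dm\to\int f^+dm$.
\end{proof}

\section{Regular processes}\label{sec:reg}

This section recalls what we use from the general theory of processes. Let $(\F_t)$ be a filtration satisfying the usual hypotheses, and let $\T$ be the set of stopping times with values in $[0,T]\cup\{\infty\}$. Processes are set to zero at $\infty$. The \emph{section theorem} says that an optional set that is not evanescent contains the graph of some $\tau\in\T$ with $P(\tau<\infty)>0$ \cite[IV.84]{dm78}.

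A process $z$ is \emph{$\T$-integrable} if $E|z_\tau|<\infty$ for all $\tau\in\T$. If $z$ is $\T$-integrable or $[0,\infty]$-valued, its \emph{optional projection} is the a.s.e.\ unique optional process $\op z$ with $\op z_\tau=E[z_\tau\mid\F_\tau]$ for all $\tau\in\T$; see \cite[VI.43]{dm82} and \cite[Theorem~5.1]{hwy92}. If only $z^-$ is $\T$-integrable, $\op z=\op{(z^+)}-\op{(z^-)}$. By the section theorem, the projection inherits the usual rules for conditional expectations. It is additive and monotone, optional factors can be taken out, and it commutes with increasing limits of nonnegative processes. The projection of a $\T$-integrable process is finite a.s.e.

A random measure is \emph{optional} if its distribution function is adapted. If $\nu\ge0$ is optional, then
\begin{equation}\label{eq:opt}
E\int z\,d\nu=E\int\op z\,d\nu
\end{equation}
for all $z\ge0$ \cite[VI.57]{dm82}.\footnote{In \cite{pp18}, optionality is defined by this identity, tested on bounded nonnegative processes for $\mu$ and on $L^1(C)$ for $\theta\in L^\infty(M)$. The definitions agree. For measures of integrable variation, this is \cite[VI.57--59]{dm82} with a monotone class argument. For a general $\mu$, apply that case to $\one_{A_j}\mu$, where $A_j$ is the set on which the projection of $\one_{\{\mu([0,T])\le j\}}$ exceeds $1/2$. These measures satisfy \eqref{eq:opt}, have expected mass at most $2j$, and increase to $\mu$.} By linearity, \eqref{eq:opt} also holds for signed optional $\nu$ and $\T$-integrable $z$ with $E\int|z|\,d|\nu|<\infty$. The Radon--Nikodym derivative of one optional measure with respect to another has an optional version \cite[Theorem~5.14]{hwy92}.

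From now on $\mu$ is optional, and $\M^\infty$ denotes the optional elements of $L^\infty(M)$. For $\theta\in\M^\infty$, we take $\nu$, $S$ and $x$ in \eqref{eq:rep} to be optional.

The space $\R^1$ of \emph{regular processes} consists of the adapted c\`adl\`ag $\reals^d$-valued processes $v$ such that $\{v_\tau\mid\tau\in\T\}$ is uniformly integrable and $Ev_{\tau^n}\to Ev_\tau$ whenever stopping times $\tau^n$ increase to a finite $\tau$. We need only the following elementary properties, which are also part of Bismut's theory \cite{bis78}.

\begin{lemma}\label{lem:reg}
Let $\theta\in\M^\infty$. Then $E\int|v|\,d|\theta|<\infty$ for all $v\in\R^1$. If $y\in L^1(C)$, then $\op y\in\R^1$ and $\langle\op y,\theta\rangle=\langle y,\theta\rangle$.
\end{lemma}

\begin{proof}
Let $c$ bound the total variation of $\theta$, and put $\tau_s=\inf\{t\mid|\theta|([0,t])>s\}\in\T$. A change of variables gives
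\[
E\int|v|\,d|\theta|=\int_0^cE|v_{\tau_s}|\,ds\le c\sup_{\tau\in\T}E|v_\tau|<\infty.
\]
The projection of a bounded continuous process is c\`adl\`ag \cite[VI.47]{dm82}, and truncation and Doob's maximal inequality extend this to $y\in L^1(C)$. Uniform integrability follows from $|\op y_\tau|\le E[\|y\|\mid\F_\tau]$. If $\tau^n$ increases to a finite $\tau$, then $E\,\op y_{\tau^n}=Ey_{\tau^n}\to Ey_\tau=E\,\op y_\tau$ by dominated convergence. The last claim is \eqref{eq:opt}.
\end{proof}

\section{Integral functionals of regular processes}\label{sec:main}

We can now state the theorem. A convex normal integrand is \emph{optional} if it is normal with respect to the optional $\sigma$-algebra.

\begin{definition}\label{def:reg}
An optional convex normal integrand $h$ is \emph{regular} if there is an admissible $\tilde h$, with $\bar x$ optional and $\alpha$ $\T$-integrable, such that
\begin{equation}\label{eq:proj}
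h^*(x)=\op{[\tilde h^*(x)]}\quad\text{a.s.e.\ for every bounded optional process $x$}.
\end{equation}
\end{definition}

This is \cite[Definition~1]{pp18} written out: \eqref{eq:proj} is the property that defines the optional projection of $\tilde h^*$. That paper also asks that $\mu$ have full support and that $\bar v$ be a selection of the domain mapping. We do not need to assume either.

A regular integrand is proper a.s.e., by Lemma~\ref{lem:proj} below. Write $\R^1(D)=\{v\in\R^1\mid v\in D\text{ a.s.e.}\}$, so that $F_h=EI_h+\delta_{\R^1(D)}$ on $\R^1$. Let $\partial^sh=\partial\delta_D$ be the normal cone mapping of $D$.

\begin{theorem}[Pennanen and Perkki\"o]\label{thm:main}
Let $h$ be regular. Then $EI_h+\delta_{\R^1(D)}$ on $\R^1$ and $EJ_{h^*}$ on $\M^\infty$ are proper, and each is the conjugate of the other. A measure $\theta\in\M^\infty$ is a subgradient of $EI_h+\delta_{\R^1(D)}$ at $v$ if and only if $v\in\R^1(D)$ and, almost surely,
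\begin{equation}\label{eq:sd}
\begin{aligned}
d\theta^a/d\mu&\in\partial h(v)&&\mu\text{-a.e.},\\
d\theta^s/d|\theta^s|&\in\partial^sh(v)&&|\theta^s|\text{-a.e.}
\end{aligned}
\end{equation}
\end{theorem}

The proof is in the appendix.

\begin{remark}
The condition $v\in\R^1(D)$ is left implicit in \cite{pp18}, and it cannot be omitted. Take $d=1$, Lebesgue measure $\mu$, and $h=\tilde h=\delta_D$ with $D_0=\{0\}$ and $D_t=\reals$ for $t>0$. Then $v=1$ and $\theta=0$ satisfy \eqref{eq:sd}, but $F_h(v)=+\infty$.
\end{remark}

\begin{remark}
The space $\R^1$ enters the proof only through Lemma~\ref{lem:reg}. The theorem therefore holds on every linear space of optional processes with $\sup_{\tau\in\T}E|v_\tau|<\infty$ that contains the projections of $L^1(C)$.
\end{remark}

\section{Appendix}

Throughout, $h$ is regular and $\tilde h,\bar v,\bar x,\alpha$ are as in Definition~\ref{def:reg}.

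\subsection{Projection of the dual functional}

\begin{lemma}\label{lem:proj}
The process $h^*(\bar x)$ is finite a.s.e.\ and $P\otimes\mu$-integrable, and $h$ is proper a.s.e. For every $\theta\in\M^\infty$, the process $(h^\theta)^*(x)$ in \eqref{eq:one} has a $P\otimes\nu$-integrable lower bound, and $G_h(\theta)=G_{\tilde h}(\theta)$.
\end{lemma}

\begin{proof}
Put
\[
\tilde k(x)=\tilde h^*(x)-\bar v\cdot x+\alpha\ge0,\qquad k(x)=h^*(x)-\op{\bar v}\cdot x+\op\alpha.
\]
We claim that, for every optional $\reals^d$-valued process $x$,
\begin{equation}\label{eq:k}
k(x)=\op{[\tilde k(x)]}.
\end{equation}
For bounded $x$ this follows from \eqref{eq:proj}, since $\bar v\cdot x-\alpha$ is $\T$-integrable. For general $x$, apply the bounded case to $\one_Ax$ with $A=\{|x|\le n\}$, and multiply by the optional factor $\one_A$. This gives \eqref{eq:k} on $A$, and $n$ is arbitrary.

Since $\tilde h^*(\bar x)\le\alpha$, \eqref{eq:k} yields
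\[
0\le k(\bar x)\le2\,\op{|\alpha|}+|\bar x|\,\op{|\bar v|}<\infty\quad\text{a.s.e.}
\]
Thus $h^*(\bar x)$ is finite a.s.e., which makes $h$ proper. By \eqref{eq:rec}, for optional $x$,
\[
\tfrac1n\,k(\bar x+nx)+\big(1-\tfrac1n\big)k(\bar x)\nearrow k^\infty(x)+k(\bar x),
\]
where $k^\infty(x)=(h^*)^\infty(x)-\op{\bar v}\cdot x$. The same holds for $\tilde k$, with $\tilde k^\infty(x)=\sigma_{\tilde D}(x)-\bar v\cdot x\ge0$. By \eqref{eq:k}, each term of the sequence for $k$ is the projection of the corresponding nonnegative term for $\tilde k$. Passing to the limit and cancelling the finite process $k(\bar x)$, we get
\begin{equation}\label{eq:kinf}
k^\infty(x)=\op{[\tilde k^\infty(x)]}.
\end{equation}

Now let $\theta\in\M^\infty$, with $\nu$, $S$ and $x$ as in \eqref{eq:rep}. Since $k(x)$ and $k^\infty(x)$ are nonnegative, $(h^\theta)^*(x)\ge\op{\bar v}\cdot x-\one_{S^c}\op\alpha$. This bound is $P\otimes\nu$-integrable by \eqref{eq:opt}. Hence
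\begin{align*}
G_h(\theta)&=E\int k(x)\,d\mu+E\int k^\infty(x)\,d|\theta^s|+\langle\op{\bar v},\theta\rangle-E\int\op\alpha\,d\mu\\
&=E\int\tilde k(x)\,d\mu+E\int\tilde k^\infty(x)\,d|\theta^s|+\langle\bar v,\theta\rangle-E\int\alpha\,d\mu
=G_{\tilde h}(\theta),
\end{align*}
where the two lines agree term by term, by \eqref{eq:opt}, \eqref{eq:k} and \eqref{eq:kinf}. Taking $\theta=\bar x\mu$ gives $E\int h^*(\bar x)\,d\mu\le E\int\alpha\,d\mu<\infty$. Together with the lower bound, this shows that $h^*(\bar x)$ is $P\otimes\mu$-integrable.
\end{proof}

\subsection{The conjugate of the dual functional}

For $v\in\R^1$, the process $h(v)$ has the $P\otimes\mu$-integrable lower bound $v\cdot\bar x-h^*(\bar x)$. So, by \eqref{eq:one} and Lemma~\ref{lem:proj}, for all $v\in\R^1(D)$ and $\theta\in\M^\infty$,
\begin{equation}\label{eq:gap}
F_h(v)+G_h(\theta)-\langle v,\theta\rangle=E\int\big[h^\theta(v)+(h^\theta)^*(x)-v\cdot x\big]\,d\nu.
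\end{equation}
The integrand on the right is nonnegative by Fenchel's inequality.

\begin{lemma}\label{lem:dual}
For every $v\in\R^1$,
\[
F_h(v)=\sup_{\theta\in\M^\infty}\{\langle v,\theta\rangle-G_h(\theta)\}.
\]
\end{lemma}

\begin{proof}
Let $s$ be the right side. By \eqref{eq:gap}, $s\le F_h(v)$. We assume $s<\infty$ and show that $EI_h(v)\le s$ and that $v\in D$ a.s.e.

Apply Theorem~\ref{thm:icr} on the optional $\sigma$-algebra, with $m=P\otimes\mu$, $g=h^*$, and $v$ in the role of $x$. Let $\U$ be the set of optional $u$ with $\int|u|\,d\mu\in L^\infty$ and $h^*(u)\in L^1(m)$. It contains $\bar x$. For $u\in\U$ we have $u\mu\in\M^\infty$, and $f_u$ is integrable with integral $\langle v,u\mu\rangle-G_h(u\mu)\le s$. Condition (a) holds with $\Phi$ the set of functions $\one_A$, $A$ optional. For (b), take optional processes $u^n$ whose values form a dense subset of $\dom h^*$. Let $u^{n,j}$ equal $u^n$ on the optional set
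\[
A^{n,j}=\{(\omega,t)\mid|u^n_t|+|h^*_t(u^n_t)|+\mu([0,t])\le j\}
\]
and $\bar x$ off it. Each $\omega$-section of $A^{n,j}$ has $\mu$-measure at most $j$, so $u^{n,j}\in\U$. Each $(\omega,t)$ lies in $A^{n,j}$ for all large $j$, so (b) holds. Since $h^{**}=h$, the theorem gives $EI_h(v)\le s$.

Suppose that the optional set $\{v\notin D\}$ is not evanescent. It then contains the graph of some $\tau\in\T$ with $P(\tau<\infty)>0$. Since $EI_h(v)<\infty$, we have $\mu(\{\tau\})=0$ almost surely. Let $p$ be the point of $D$ nearest to $v$, and put $w=(v-p)/(1+|v-p|)$. Then $w$ is bounded and optional, and $\sigma_D(w)=p\cdot w$. Let $\varepsilon_\tau$ be the unit mass at $\tau$, taken to be zero if $\tau=\infty$. For $\lambda>0$, the measure $\theta=\bar x\mu+\lambda w_\tau\varepsilon_\tau$ belongs to $\M^\infty$ and has singular part $\lambda w_\tau\varepsilon_\tau$. Therefore
\[
s\ge\langle v,\theta\rangle-G_h(\theta)=\langle v,\bar x\mu\rangle-G_h(\bar x\mu)+\lambda E[(v_\tau-p_\tau)\cdot w_\tau].
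\]
The first two terms on the right are finite, and the last expectation is strictly positive. Letting $\lambda\to\infty$ contradicts $s<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:dual} says that $F_h=G_h^*$, and so $F_h^*\le G_h$. For $y\in L^1(C)$, Lemmas~\ref{lem:reg}, \ref{lem:proj} and \ref{lem:dual} and Theorem~\ref{thm:cont} give Jensen's inequality
\[
F_h(\op y)=\sup_{\theta\in\M^\infty}\{\langle y,\theta\rangle-G_{\tilde h}(\theta)\}\le F_{\tilde h}(y).
\]
Hence, for $\theta\in\M^\infty$,
\begin{align*}
F_h^*(\theta)&\ge\sup_{y\in L^1(C)}\{\langle\op y,\theta\rangle-F_h(\op y)\}\\
&\ge\sup_{y\in L^1(C)}\{\langle y,\theta\rangle-F_{\tilde h}(y)\}=G_{\tilde h}(\theta)=G_h(\theta).
\end{align*}
Thus $F_h$ and $G_h$ are conjugates of each other. Since $F_h(\op{\bar v})\le F_{\tilde h}(\bar v)<\infty$ and $G_h(\bar x\mu)<\infty$, neither takes the value $-\infty$, so both are proper.

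Finally, $\theta\in\partial F_h(v)$ means that $F_h(v)+G_h(\theta)=\langle v,\theta\rangle$. This holds exactly when $v\in\R^1(D)$ and the nonnegative integrand in \eqref{eq:gap} vanishes $P\otimes\nu$-almost everywhere. The integrand vanishes precisely where $x\in\partial h^\theta(v)$. Off $S$ this is the first inclusion in \eqref{eq:sd}, and on $S$ it is the second.\hfill$\Box$

\begin{thebibliography}{HWY92}

\bibitem[Bis78]{bis78} J.-M. Bismut. R\'egularit\'e et continuit\'e des processus. \emph{Z. Wahrsch. Verw. Gebiete}, 44:261--268, 1978.

\bibitem[BV88]{bv88} G. Bouchitt\'e and M. Valadier. Integral representation of convex functionals on a space of measures. \emph{J. Funct. Anal.}, 80:398--420, 1988.

\bibitem[CDT21]{cdt21} J.-P. Chancelier, M. De Lara and B. Tran. Minimization interchange theorem on posets. arXiv:2107.05903, 2021.

\bibitem[CV77]{cv77} C. Castaing and M. Valadier. \emph{Convex Analysis and Measurable Multifunctions}. Lecture Notes in Mathematics 580. Springer, 1977.

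\bibitem[DM78]{dm78} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential}. North-Holland, 1978.

\bibitem[DM82]{dm82} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem[Gin09]{gin09} E. Giner. Necessary and sufficient conditions for the interchange between infimum and the symbol of integration. \emph{Set-Valued Var. Anal.}, 17:321--357, 2009.

\bibitem[HWY92]{hwy92} S. He, J. Wang and J. Yan. \emph{Semimartingale Theory and Stochastic Calculus}. Science Press and CRC Press, 1992.

\bibitem[KP17]{kp17} M. Kiiski and A.-P. Perkki\"o. Optional and predictable projections of normal integrands and convex-valued processes. \emph{Set-Valued Var. Anal.}, 25, 2017. arXiv:1508.02176.

\bibitem[Mic56]{mic56} E. Michael. Continuous selections. I. \emph{Ann. of Math. (2)}, 63:361--382, 1956.

\bibitem[Per18]{per18} A.-P. Perkki\"o. Conjugates of integral functionals on continuous functions. \emph{J. Math. Anal. Appl.}, 459, 2018. Numbering as in arXiv:1701.03745.

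\bibitem[PP18]{pp18} T. Pennanen and A.-P. Perkki\"o. Convex integral functionals of regular processes. \emph{Stochastic Process. Appl.}, 128, 2018. Numbering as in arXiv:1508.04609.

\bibitem[PT18]{pt18} A.-P. Perkki\"o and E. Trevi\~no-Aguilar. Convex integral functionals of c\`adl\`ag processes. arXiv:1812.04086, 2018.

\bibitem[Roc70]{roc70} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem[Roc71]{roc71} R. T. Rockafellar. Integrals which are convex functionals. II. \emph{Pacific J. Math.}, 39:439--469, 1971.

\bibitem[RW98]{rw98} R. T. Rockafellar and R. J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem[Val75]{val75} M. Valadier. Convex integrands on Souslin locally convex spaces. \emph{Pacific J. Math.}, 59, 1975.

\end{thebibliography}
\end{document}
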